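\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{enumerate,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\W}[1]{W_{#1}^{\lambda',\eps}}

\title[Weighted Alexandrov--Fenchel inequalities]{A short proof of the weighted Alexandrov--Fenchel inequalities in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Xu [arXiv:2610.40087] proved Alexandrov--Fenchel inequalities for the weighted shifted curvature integrals of static convex domains in hyperbolic space and the hemisphere, by identifying these integrals with Euclidean mixed volumes. We give a short proof of this theorem, with its equality case, and of the resulting inequalities conjectured by Hu and Li. The main observation is that the relevant height functions have only two critical values. This replaces the Hessian estimates and the approximation by flows in the original proof, and lowers the required regularity from $C^3$ to $C^2$. It also reduces rigidity to the equality case of Minkowski's first inequality.
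\end{abstract}
\maketitle

\section{Introduction}
Fix $n\geq1$, and define the normalized elementary symmetric polynomials $p_0,\ldots,p_n$ by
\begin{equation}\label{eq:pk}
\prod_{i=1}^n(1+ta_i)=\sum_{k=0}^n\binom nk p_k(a)\,t^k,\qquad a\in\R^n.
\end{equation}
A bounded convex domain\footnote{A bounded domain will always mean the closure of a nonempty, connected, relatively compact open set.} $\Omega\subset\R^{n+1}$ with $C^2$ boundary and principal curvatures $\kappa$ has quermassintegrals $W_0=(n+1)\Vol(\Omega)$ and $W_k=\int_{\partial\Omega}p_{k-1}(\kappa)\,d\mu$ for $1\leq k\leq n+1$. They satisfy the Alexandrov--Fenchel inequalities $W_k^2\geq W_{k-1}W_{k+1}$. As a consequence, balls minimize $W_k$ when $W_l$ is prescribed and $l<k$. This paper concerns weighted versions of these two statements in curved spaces.

We write $(\M^{n+1},g)$ for the hyperbolic space $\Hy^{n+1}$, of curvature $c=-1$, or for the open hemisphere $\Sp^{n+1}_+$, of curvature $c=1$. Correspondingly, $\lambda=\sinh$ or $\lambda=\sin$. Let $r$ be the distance from a point $\mathcal O$, which in the hemisphere is the pole. Consider a bounded domain $\Omega\subset\M^{n+1}$ whose boundary $\Sigma$ is $C^2$, with outward unit normal $\nu$, second fundamental form $\II$, principal curvatures $\kappa$ and area element $d\mu$. Put $u=g(\lambda(r)\partial_r,\nu)$. For $\eps\in\R$, the \emph{weighted shifted curvature integrals} of \cite{Xu26} are
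\begin{align*}
\W0(\Omega)&=(n+1)\int_\Omega\lambda'(r)\,d\vol,\\
\W k(\Omega)&=\int_\Sigma(\lambda'(r)-\eps u)\,p_{k-1}(\kappa_1-\eps,\ldots,\kappa_n-\eps)\,d\mu,\qquad k=1,\ldots,n+1.
\end{align*}
The domain is \emph{static convex}, a notion that goes back to Brendle and Wang \cite{BW14}, if
\begin{equation}\label{eq:static}
\II+\frac{c\,u}{\lambda'(r)}\,g\geq0\quad\text{on }T\Sigma.
\end{equation}
The point $\mathcal O$ may lie outside $\Omega$.

\subsection{Inequalities among three weighted curvature integrals}
Our main purpose is to give a simple proof of the following theorem of Xu \cite[Thm.~1]{Xu26}.

\begin{thm}\label{thm:main}
Let $\Omega$ be a bounded static convex domain with $C^2$ boundary $\Sigma$ in $\Hy^{n+1}$ or $\Sp^{n+1}_+$, and let $\eps\in\R$ be such that $\II\geq\eps g$ on $\Sigma$. Then $\W k(\Omega)\geq0$ for $0\leq k\leq n+1$, and
\begin{equation}\label{ineq:main}
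\W k(\Omega)^2\geq\W{k-1}(\Omega)\,\W{k+1}(\Omega),\qquad k=1,\ldots,n.
\end{equation}
When $\II>\eps g$ on $\Sigma$, equality for a given $k$ occurs exactly when $\Omega$ is a geodesic ball.
\end{thm}

For $\eps=0$, the case $k=1$ is due to Xia \cite{Xia16} and the case $k=2$ to Li and Xia \cite{LX19}. Both were obtained from Reilly type formulas.

\subsection{Inequalities between two weighted curvature integrals}
The second main result of \cite{Xu26} contains a conjecture of Hu and Li \cite[Conj.~1.1]{HL22}. We shorten its proof as well. Let $B_\rho\subset\Hy^{n+1}$ be the geodesic ball with center $\mathcal O$ and radius $\rho$.

\begin{thm}\label{thm:HuLi}
Let $\Omega\subset\Hy^{n+1}$ be a bounded static convex domain with $C^2$ boundary, on which $\II\geq\eps g$ for some $\eps\leq0$. Let $0\leq l<k\leq n+1$. There is a unique $\rho>0$ with $\W l(B_\rho)=\W l(\Omega)$, and
\begin{equation*}
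\W k(\Omega)\geq\W k(B_\rho),
\end{equation*}
with equality exactly when $\Omega=B_\rho$.
\end{thm}

\begin{rem}
Both theorems are proved in \cite{Xu26} for $C^3$ boundaries. That $C^2$ should suffice is stated there as an expectation \cite[Rem.~2(iv)]{Xu26}.
\end{rem}

\subsection{Outline of the argument}
As in \cite{Xu26}, we project $\Omega$ orthogonally to a convex body $K\subset\R^{n+1}$ and show that the $\W k(\Omega)$ are mixed volumes of $K$ and a second convex body $L$. The two difficulties are to construct $L$ when the curvature conditions are not strict, and to settle the equality case.
\begin{enumerate}[1.]
\item After projection, consider the maps $F_t=x+t(\nu-\eps x)$ on $\partial K$. By the Weingarten equation, they move each tangent plane parallel to itself. Hence every height function $\ip{F_t,\xi}$ has only two critical values, and these must be its maximum and its minimum. This gives the support function of the convex hull of $F_t(\partial K)$ in the form $h_K+th_L$.
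\item For small $t\geq0$ the map $F_t$ parametrizes $\partial(K+tL)$, with Jacobian $\prod_i(1+t(\kappa_i-\eps))$. Expanding in $t$ identifies the mixed volumes, and \eqref{ineq:main} follows.
\item If $\II>\eps g$, then Step 1 still works for small negative $t$ and for slightly larger $\eps$. An equality case is therefore an interior minimum of the deficit. One differentiation passes equality from $k$ to $k\pm1$, and we arrive at equality in Minkowski's first inequality.
\end{enumerate}

\subsection{Related work and the contribution of this paper}
The projection goes back to Gibbons \cite{Gib97}. Li and Xu \cite{LX23} applied it to weighted volumes and areas, and Hu, Li, Wan and Xu \cite{HLWX25} observed that it turns static convexity in $\Hy^{n+1}$ into convexity. The facts in Lemma~\ref{lem:proj} are known from these two papers and \cite{Xu26}. The body $L$ and the identity in Proposition~\ref{prop:mixed} are due to Xu \cite{Xu26}. So is the idea of deriving Theorem~\ref{thm:HuLi} from the isoperimetric inequality for $L$ and the convexity of $\sqrt{1+s^2}$.

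Bi and Hu \cite{BH26} treat smooth domains in $\Hy^{n+1}$ with $\eps=0$. For $2\leq k\leq n$ they prove \eqref{ineq:main} and its rigidity under weaker curvature conditions, using a polarized Reilly identity, an auxiliary elliptic equation and G{\aa}rding's concavity theorem. For $k=1$ they rely on \cite{Xia16}. They also obtain the mixed volume identity, first under strict curvature conditions and then by approximation, and deduce the corresponding case of Theorem~\ref{thm:HuLi}.

Our contribution is the proof in Steps 1--3, which treats both spaces at once. In \cite{Xu26}, the body $L$ comes from a Hessian estimate in the strict case, followed by an approximation through specially chosen flows, each carried out separately in the two spaces. Lemma~\ref{lem:key} replaces all of this. We also need neither Minkowski's integral formulas nor geodesic parallel sets. For rigidity, \cite{Xu26} uses Schneider's theorem on equality in the Alexandrov--Fenchel inequality for smooth bodies \cite[Thm.~7.6.8]{Sch14} and computes the projections of all geodesic balls. We use neither. The Alexandrov--Fenchel inequality itself is quoted, as it is in \cite{Xu26}.

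The two devices we use have classical ancestors. Convexity is detected through critical points of height functions in the work of Hadamard and of Chern and Lashof \cite{CL57}. Equality cases for mixed volumes are studied through inner parallel bodies by Bol \cite{Bol43} and Schneider \cite[Sect.~7.6]{Sch14}.

Section~\ref{sec:prel} states the classical results we quote and proves a lemma on equality. Section~\ref{sec:proj} describes the projection, Section~\ref{sec:decomp} constructs $L$ and computes the mixed volumes, and Section~\ref{sec:proof} proves the two theorems.

\section{Preliminaries}\label{sec:prel}
\subsection{Convex bodies and mixed volumes}
We write $\ip{\cdot,\cdot}$ for the Euclidean inner product. Convex bodies are nonempty compact convex subsets of $\R^{n+1}$, possibly without interior points. Such a body $K$ is determined by its support function $h_K(\xi)=\max_{x\in K}\ip{x,\xi}$ on $\Sp^n$, and $h_{K+tL}=h_K+th_L$ for $t\geq0$.

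Let $V_k(K,L)$ be the mixed volume of $n+1-k$ copies of $K$ and $k$ copies of $L$, so that $V_0(K,L)=\Vol(K)$ and $V_{n+1}(K,L)=\Vol(L)$. We recall the following from \cite[Sects.~5.1--5.2]{Sch14}. Mixed volumes are translation invariant and nonnegative, and they are positive when all the bodies have interior points. They extend to a symmetric multilinear form on differences of support functions. Moreover,
\begin{equation}\label{eq:V1}
(n+1)V_1(K,L)=\int_{\Sp^n}h_L\,dS_K,
\end{equation}
where, for $K$ with interior points, $S_K$ is the image of the area measure of $\partial K$ under the outward unit normal.

\begin{thm}[{\cite[Thms.~7.3.1 and 7.2.1]{Sch14}}]\label{thm:classical}
Let $K,L\subset\R^{n+1}$ be convex bodies, and write $V_k=V_k(K,L)$.
\begin{enumerate}[(i)]
\item (Alexandrov--Fenchel) $V_k^2\geq V_{k-1}V_{k+1}$ for $1\leq k\leq n$.
\item (Minkowski) If $K$ and $L$ have interior points, then $V_1^{n+1}\geq V_0^nV_{n+1}$. Equality holds only if $L=\alpha K+v$ for some $\alpha>0$ and $v\in\R^{n+1}$.
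\end{enumerate}
\end{thm}

When $L$ is a ball, (ii) is the isoperimetric inequality for convex bodies with its equality case.

\begin{lem}\label{lem:equality}
Let $K$ and $L$ be convex bodies with interior points. Suppose that $h_K+th_L$ and $h_L+th_K$ are support functions for all $t$ in a neighborhood of $0$. If $V_k^2=V_{k-1}V_{k+1}$ for one $k\in\{1,\ldots,n\}$, then $L=\alpha K+v$ for some $\alpha>0$ and $v\in\R^{n+1}$.
\end{lem}

\begin{proof}
Let $K_t$ be the body with support function $h_K+th_L$. By multilinearity, $V_j(t)=V_j(K_t,L)$ is a polynomial in $t$, and $V_j'(0)=(n+1-j)V_{j+1}$ for $j\leq n$. Suppose that $k<n$. By Theorem~\ref{thm:classical}(i), the function $V_k(t)^2-V_{k-1}(t)V_{k+1}(t)$ has a minimum at $t=0$. Its derivative there is
\begin{equation*}
(n-k)(V_kV_{k+1}-V_{k-1}V_{k+2})=0.
\end{equation*}
Thus $V_{k+2}/V_{k+1}=V_k/V_{k-1}=V_{k+1}/V_k$, and equality passes from $k$ to $k+1$. Exchanging $K$ and $L$ shows that it passes from $k$ to $k-1$ when $k>1$. So $V_0,\ldots,V_{n+1}$ is a geometric progression. Hence $V_1^{n+1}=V_0^nV_{n+1}$, and Theorem~\ref{thm:classical}(ii) applies.
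\end{proof}

\subsection{Space forms}
Equip $\R^{n+1}\times\R$ with the flat metric $|dx|^2+c\,dx_{n+2}^2$. The standard model of $\M^{n+1}$ is the graph
\begin{equation*}
x_{n+2}=\sqrt{1-c|x|^2},\qquad c|x|^2<1,
\end{equation*}
with $\mathcal O=(0,1)$. On this graph, $|x|=\lambda(r)$ and $x_{n+2}=\lambda'(r)$. If the unit normal of a hypersurface of $\M^{n+1}$ is viewed as a map into $\R^{n+1}\times\R$, then its differential is the Weingarten map $A$. Recall that $\II=g(A\,\cdot,\cdot)$ and that $A$ has eigenvalues $\kappa_1,\ldots,\kappa_n$.

\section{Orthogonal projection}\label{sec:proj}
From now on we use the projection $\pi(x,x_{n+2})=x$ as a global chart of $\M^{n+1}$. Then $\Omega$ becomes a domain $K=\pi(\Omega)\subset\R^{n+1}$. We identify $\Sigma$ with $\partial K$, and we regard tangent vectors of $\M^{n+1}$, including $\nu$, as vectors in $\R^{n+1}$. The matrix of $g$ in this chart is $G=\Id+c\,x\otimes x/\lambda'(r)^2$. It has eigenvalue $\lambda'(r)^{-2}$ in the radial direction and is the identity on $x^\perp$. Therefore
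\begin{equation}\label{eq:chart}
G^{-1}=\Id-c\,x\otimes x,\qquad \lambda'(r)\,d\vol=dx,\qquad \lambda(r)\partial_r=\lambda'(r)\,x.
\end{equation}
Let $\theta:\Sigma\to\Sp^n$ be the Euclidean outward unit normal, so that $T_x\Sigma=\theta(x)^\perp$, and let $d\hat\mu$ be the Euclidean area element. On $\Sigma$, set
\begin{equation*}
h=\ip{x,\theta},\qquad \sigma=\sqrt{1-ch^2}>0.
\end{equation*}

\begin{lem}\label{lem:proj}
Let $\Omega\subset\M^{n+1}$ be a bounded domain with $C^2$ boundary. Then
\begin{equation}\label{eq:proj}
\nu=\frac{\theta-chx}{\sigma},\qquad d\nu=A,\qquad (\lambda'(r)-\eps u)\,d\mu=(\sigma-\eps h)\,d\hat\mu.
\end{equation}
If $\Omega$ is static convex, then $K$ is convex.
\end{lem}

\begin{proof}
The vector $G^{-1}\theta=\theta-chx$ points outward, is $g$-orthogonal to $\theta^\perp$, and has $g$-length $\sigma$. This is the first identity. The second is the Weingarten equation, which is preserved by the linear map $\pi$. By \eqref{eq:chart},
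\begin{equation*}
\lambda'(r)\,d\mu=\ip{\nu,\theta}\,d\hat\mu=\sigma\,d\hat\mu,\qquad \frac{u}{\lambda'(r)}=g(x,\nu)=\frac h\sigma,
\end{equation*}
and the third identity follows.

Differentiating $\sigma\nu=\theta-c\ip{x,\theta}x$ in a direction $w\in\theta^\perp$ gives
\begin{equation*}
d\sigma(w)\,\nu+\sigma Aw=G^{-1}d\theta(w)-chw.
\end{equation*}
Taking the $g$-inner product with $w$, we find
\begin{equation*}
\ip{d\theta(w),w}=\sigma\Bigl(\II+\frac{c\,u}{\lambda'(r)}\,g\Bigr)(w,w).
\end{equation*}
So \eqref{eq:static} says that the Euclidean second fundamental form of $\partial K$ is nonnegative. For a connected domain with $C^2$ boundary, this is the standard criterion for convexity; see, e.g., \cite[Sect.~2.1]{Hor94}.
\end{proof}

\section{Minkowski decomposition and a Steiner type formula}\label{sec:decomp}
In this section, $\Omega$ is static convex with $C^2$ boundary and $\II\geq\eps g$. Since $K$ is convex, $\Sigma$ is connected and $h=h_K\circ\theta$. Define a function $f$ on $\Sp^n$ and $C^1$ maps $z,F_t:\Sigma\to\R^{n+1}$ by
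\begin{equation*}
f=\sqrt{1-ch_K^2}-\eps h_K,\qquad z=\nu-\eps x,\qquad F_t=x+tz.
\end{equation*}
By \eqref{eq:proj},
\begin{equation}\label{eq:Ft}
dF_t=\Id+t(A-\eps\,\Id):\theta^\perp\to\theta^\perp,\qquad \ip{F_t,\theta}=(h_K+tf)\circ\theta.
\end{equation}
The numbers $\kappa_i-\eps$ are nonnegative and bounded. Hence there is $\delta>0$ such that $dF_t$ is invertible at every point whenever $t>-\delta$.

\begin{lem}\label{lem:key}
For every $t>-\delta$, the convex hull of $F_t(\Sigma)$ has support function $h_K+tf$. The convex hull $L$ of $z(\Sigma)$ has support function $h_L=f$.
\end{lem}

\begin{proof}
Write $h_t=h_K+tf$ and fix $\xi\in\Sp^n$. Since $dF_t$ maps $\theta^\perp$ onto itself, the function $\ip{F_t,\xi}$ on $\Sigma$ is critical exactly where $\theta=\pm\xi$. In particular it is not constant, because $\theta$ is surjective. By \eqref{eq:Ft}, its only critical values are $h_t(\xi)$ and $-h_t(-\xi)$. These two numbers are therefore its maximum and its minimum, in some order, and they are distinct.

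Their difference $h_t(\xi)+h_t(-\xi)$ is thus a continuous function of $t\in(-\delta,\infty)$ without zeros. At $t=0$ it is a width of $K$, so it is always positive. Consequently
\begin{equation*}
\max_\Sigma\,\ip{x+tz,\xi}=h_K(\xi)+tf(\xi).
\end{equation*}
Dividing by $t$ and letting $t\to\infty$ gives $\max_\Sigma\ip{z,\xi}=f(\xi)$.
\end{proof}

\begin{prop}\label{prop:mixed}
For small $t\geq0$, the map $F_t$ is a $C^1$ diffeomorphism of $\Sigma$ onto $\partial(K+tL)$ that preserves Euclidean outward normals. Moreover,
\begin{equation}\label{eq:mixed}
\W k(\Omega)=(n+1)V_k(K,L),\qquad k=0,\ldots,n+1.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:key} and \eqref{eq:Ft}, the point $F_t(x)$ lies in $K+tL$ and on its supporting hyperplane with outward normal $\theta(x)$. So $F_t$ maps $\Sigma$ into the topological $n$-sphere $\partial(K+tL)$. Since $z$ is Lipschitz, the immersion $F_t$ is injective for small $t$. Its image is compact, and it is open by invariance of domain. Hence the image is all of $\partial(K+tL)$, which proves the first claim.

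By \eqref{eq:Ft}, the Jacobian of $F_t$ is $\prod_i(1+t(\kappa_i-\eps))$. Using multilinearity, then \eqref{eq:V1}, and finally \eqref{eq:proj} and \eqref{eq:pk}, we obtain for small $t\geq0$
\begin{align*}
(n+1)\sum_{j=0}^n\binom nj V_{j+1}(K,L)\,t^j&=(n+1)V_1(K+tL,L)\\
&=\int_\Sigma(\sigma-\eps h)\prod_{i=1}^n\bigl(1+t(\kappa_i-\eps)\bigr)\,d\hat\mu
=\sum_{j=0}^n\binom nj\W{j+1}(\Omega)\,t^j.
\end{align*}
Comparing coefficients gives \eqref{eq:mixed} for $k\geq1$. The case $k=0$ follows from $\lambda'(r)\,d\vol=dx$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:HuLi}}\label{sec:proof}
\subsection{Proof of Theorem \ref{thm:main}}
Nonnegativity and \eqref{ineq:main} follow at once from \eqref{eq:mixed} and Theorem~\ref{thm:classical}(i).

Now suppose that $\II>\eps g$ and that equality holds for some $k$. By Lemma~\ref{lem:key}, $h_K+th_L$ is a support function for small $|t|$. For small $|t|$ the lemma also applies with $\eps-t$ in place of $\eps$, and it shows that $h_L+th_K$ is a support function. Taking $t<0$, we see that $L$ contains a translate of $|t|K$, so $L$ has interior points. Lemma~\ref{lem:equality} now gives $L=\alpha K+v$ with $\alpha>0$.

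We claim that $z=\alpha x+v$ on $\Sigma$. It suffices to check this on each set $E=\theta^{-1}(\xi)$, $\xi\in\Sp^n$. For small $t>0$, both $F_t$ and the homothety $H_t(x)=x+t(\alpha x+v)$ map $\Sigma$ onto $\partial(K+tL)$ and preserve outward normals. Hence $F_t(E)=H_t(E)$, which proves the claim if $E$ is a point. Otherwise, note that $\theta$, $h$ and $\sigma$ are constant on $E$. By \eqref{eq:proj}, $F_t|_E$ is then also a homothety, and its ratio is positive for small $t$. Comparing diameters shows that the two ratios agree. So $F_t|_E$ and $H_t|_E$ differ by a translation, which is zero because it preserves the compact set $H_t(E)$. This proves the claim.

Differentiating $z=\alpha x+v$ gives $A=(\alpha+\eps)\Id$. A closed connected hypersurface of $\M^{n+1}$ whose Weingarten map is a constant multiple of the identity is a geodesic sphere. So $\Omega$ is a geodesic ball.

Conversely, if $\Omega$ is a geodesic ball with $\II>\eps g$, then $dz=\alpha\,\Id$ for a constant $\alpha>0$. Thus $z=\alpha x+v$ for some $v$, and $L=\alpha K+v$. By \eqref{eq:mixed}, $\W j(\Omega)=\alpha^j\,\W0(\Omega)$ for all $j$, and \eqref{ineq:main} is an equality. \qed

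\subsection{Proof of Theorem \ref{thm:HuLi}}
Here $h_L=\sqrt{1+h_K^2}-\eps h_K$ with $\eps\leq0$. So $h_L(\xi)+h_L(-\xi)\geq2$ for all $\xi$, and $L$ has interior points. By \eqref{eq:mixed}, every $\W j(\Omega)$ is positive. Directly from the definition,
\begin{equation*}
\W j(B_\rho)=|\Sp^n|\,a^{n+1-j}b^j,\qquad a=\sinh\rho,\quad b=\cosh\rho-\eps\sinh\rho.
\end{equation*}
For $j=l\leq n$ this increases strictly from $0$ to $\infty$ with $\rho$, so the radius in the theorem exists and is unique.

Put $q_j=\W j(\Omega)/\W j(B_\rho)$, so that $q_l=1$. It suffices to show that $q_k\leq1$ forces $\Omega=B_\rho$. Suppose that $q_k\leq1$. By \eqref{ineq:main}, the ratios $q_{j+1}/q_j$ are nonincreasing in $j$. Their product over $l\leq j<k$ is $q_k$, so they are at most $1$ for all $j\geq k-1$. Therefore
\begin{equation}\label{eq:q}
q_{n+1}\leq1\qquad\text{and}\qquad q_{n+1}\leq q_n.
\end{equation}

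The Cauchy--Schwarz inequality $\sqrt{1+a^2}\sqrt{1+h_K^2}\geq1+ah_K$ can be written as
\begin{equation}\label{eq:CS}
(\cosh\rho)\,h_L\geq1+(a-\eps\cosh\rho)\,h_K,
\end{equation}
and it is strict wherever $h_K\neq a$. By \eqref{eq:V1}, \eqref{eq:mixed} and the isoperimetric inequality for $L$,
\begin{equation*}
\int_{\Sp^n}h_L\,dS_L=|\Sp^n|\,b^{n+1}q_{n+1},\qquad
\int_{\Sp^n}h_K\,dS_L=|\Sp^n|\,ab^nq_n,\qquad
\int_{\Sp^n}dS_L\geq|\Sp^n|\,b^nq_{n+1}^{\frac n{n+1}}.
\end{equation*}
Let $m=a(a-\eps\cosh\rho)>0$, and note that $b\cosh\rho=1+m$. Integrating \eqref{eq:CS} against $S_L$, dividing by $|\Sp^n|b^n$, and then using \eqref{eq:q}, we get
\begin{equation*}
(1+m)\,q_{n+1}\geq q_{n+1}^{\frac n{n+1}}+m\,q_n\geq(1+m)\,q_{n+1}.
\end{equation*}
So equality holds throughout. Equality in the isoperimetric inequality makes $L$ a ball, and hence $S_L$ has full support. By continuity, \eqref{eq:CS} is then an equality on all of $\Sp^n$. Thus $h_K\equiv\sinh\rho$, that is, $\Omega=B_\rho$. \qed

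\end{document}
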